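\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[margin=23mm]{geometry}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\RInf}{\mathcal{R}^\infty_\alpha}
\newcommand{\ROrg}{\mathcal{R}^0_\alpha}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[Densities of isotropic convolution semigroups]
{Estimates and asymptotic behavior of densities\\ of arbitrary isotropic convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit two-sided estimates for the transition density of every isotropic L\'evy process in $\RR^d$, $d\ge2$, that is not compound Poisson. They hold for all times and almost all points. The two sides differ by a factor and a dilation which depend only on $d$. No unimodality, scaling or absolute continuity of the L\'evy measure is assumed. For $d\ge3$ and regularly varying exponents we also find the off-diagonal asymptotics of the density, and we show that the Green function has the stable-type asymptotics, without unimodality, for indices above the sharp threshold $1/2$.
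\end{abstract}

\maketitle

\section{Introduction}
The transition density $p(t,x)$ of a L\'evy process is rarely available in closed form, and a basic problem of the theory is to read its size off the L\'evy measure $\nu$. The purpose of this paper is to solve that problem for the whole class of \emph{isotropic} L\'evy processes in $\RR^d$, $d\ge2$.

The model case is the isotropic $\alpha$-stable process, whose density is asymptotic to $\mathcal A_{d,\alpha}t|x|^{-d-\alpha}$ as $t|x|^{-\alpha}\to0$, see Blumenthal and Getoor \cite{BG}. Suppose next that the process is \emph{unimodal}, that is, $\nu$ has a radially non-increasing density. Bogdan, Grzywny and Ryznar \cite{BGR} proved that
\begin{equation}\label{eq:bgr}
	p(t,x)\asymp\min\big\{p(t,0),\ t|x|^{-d}\psi(1/|x|)\big\}
\end{equation}
when the L\'evy--Khintchine exponent $\psi$ satisfies weak scaling conditions with indices in $(0,2)$. For $\psi$ regularly varying of index $\alpha\in(0,2)$, Cygan, Grzywny and Trojan \cite{CGT} obtained, in the corresponding range of $x$,
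\begin{equation}\label{eq:cgt}
	p(t,x)\sim\mathcal A_{d,\alpha}\,t|x|^{-d}\psi(1/|x|)\qquad\text{as } t\psi(1/|x|)\to0,
\end{equation}
together with the asymptotics of the Green function. The endpoint $\alpha=2$ was studied in \cite{Mi,KM} and the endpoint $\alpha=0$ in \cite{GRT}; see \cite{Survey} for a recent survey. The estimates take a different form in each of these cases, and the authors of \cite{GRT} remark that a unified form may be hard to find even for slowly varying exponents.

Without unimodality much less is known. Bounds under scaling or domination hypotheses can be found in \cite{GS,KS}. Closest to the present work are the compound kernel estimates of Knopova and Kulik \cite{KK} and Knopova \cite{Kn}. They allow singular and non-symmetric L\'evy measures, hold for small times under a lower scaling condition, and have the form of an infinite series of convolution powers of the large jumps, smoothed at a single scale.

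Our main result needs no hypothesis beyond isotropy. Let $K$ and $L$ be the Pruitt functions \eqref{eq:KL}, let $\nu_w$ be the restriction of $\nu$ to $\{|y|>w\}$, and put $m=2$ if $d\ge3$ and $m=4$ if $d=2$. With an elementary function $\theta_t(w)$ of the L\'evy measure, defined in \eqref{eq:theta}, set
\begin{equation}\label{eq:Phi}
	\Phi_\lambda(t,x)=\int_0^\infty\frac{\theta_t(w)\,e^{-tL(w)}}{(1+tK(w))^{d}}\,
	\big(\theta_t(w)\delta_0+t\nu_w\big)^{*m}\big(B(x,\lambda w)\big)\frac{\mathrm dw}{w^{d+1}}.
\end{equation}
We prove that there is $C=C(d)$ such that, for every isotropic process which is not compound Poisson,
\[
	C^{-1}\Phi_{1/C}(t,x)\le p(t,x)\le C\,\Phi_C(t,x)
\]
for all $t>0$ and almost all $x$ (see Theorem \ref{thm:main}). This one formula covers Gaussian, stable-like, truncated and slowly varying behavior, mixtures of them at different scales, unbounded densities, and L\'evy measures carried by spheres. The dilation of the ball plays the role of the two different constants in the exponent in Gaussian bounds. Under weak scaling it can be removed, and we obtain the general form of \eqref{eq:bgr} (see Corollary \ref{cor:scaling}). The estimate implies absolute continuity, which is classical for $d\ge2$ \cite{Za}. It therefore has no counterpart on the line, where symmetric L\'evy processes with infinite L\'evy measure may have singular laws \cite[Section 27]{Sa}.

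The reason behind the theorem is geometric. Once the $m$ largest jumps are given, the next one may be replaced by a vector uniformly distributed in a ball (Lemmas \ref{lem:below} and \ref{lem:above}). So at most $m$ jumps have to be recorded exactly, and the others matter only through the distance they cover. That distance is controlled by $\theta_t$, in the spirit of the tail estimates up to dilation of Hitczenko and Montgomery-Smith \cite{HM}. We do not know whether $m=4$ is the smallest possible value in the plane.

We then determine what replaces \eqref{eq:cgt} when unimodality is dropped. Let $d\ge3$, let $\mu$ be the image of $\nu$ under $y\mapsto|y|$, let $q(t,\cdot)$ be the density of the first coordinate of the process, and let $\omega_d$ be the area of the unit sphere. Assuming only that $\psi$ is regularly varying of index $\alpha\in(0,2)$, we show that
\[
	p(t,x)\sim\frac{t}{\omega_d|x|^{d-1}}\int_{[|x|/2,\,3|x|/2]}q(t,|x|-a)\,\mu(\mathrm da)
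\]
in the same range as \eqref{eq:cgt} (see Theorem \ref{thm:asymp}). The right-hand side may oscillate, so \eqref{eq:cgt} itself can fail.

The Green function is more robust. In Theorem \ref{thm:green} we prove that its asymptotics from \cite{CGT} holds without unimodality whenever $\alpha>1/2$; at infinity we add an integrability condition on the small jumps. For every $\alpha\le1/2$ there is a counterexample. This is the threshold of the \emph{one-dimensional} strong renewal theorem \cite{GL,CD}, and we find it in every dimension $d\ge3$. For general walks on $\ZZ^d$ the known sufficient condition on the index alone is $\alpha>d/2$, see \cite{Wi,Be}.

\section{Preliminaries}
Throughout, $d\ge2$ and $\mathbf X=(X_t:t\ge0)$ is an isotropic L\'evy process in $\RR^d$ with exponent
\[
	\psi(\xi)=\eta|\xi|^2+\int_{\RR^d}\big(1-\cos\langle\xi,y\rangle\big)\,\nu(\mathrm dy),
\]
where $\eta\ge0$ and $\nu$ is rotation invariant. We assume that $\eta>0$ or $\nu(\RR^d)=\infty$, that is, $\mathbf X$ is not compound Poisson. Radial functions are identified with their profiles, and absolutely continuous measures with their densities. Statements about densities hold for almost every $x$, and limits in $x$ are essential limits. Unless stated otherwise, $c$, $C$ and the constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on $d$.

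Following Pruitt \cite{Pr}, for $w>0$ we put
\begin{equation}\label{eq:KL}
	K(w)=\frac1{w^2}\Big(2d\eta+\int_{|y|\le w}|y|^2\nu(\mathrm dy)\Big),\qquad
	L(w)=\nu(|y|>w),\qquad h=K+L.
\end{equation}
The function $h$ decreases continuously from $\infty$ to $0$, while $w^2K(w)$ and $w^2h(w)$ are non-decreasing. By truncation and Chebyshev's inequality, $\PP(|X_t|>w)\le th(w)$. We write $\ROrg$ and $\RInf$ for the functions regularly varying of index $\alpha$ at zero and at infinity.

\subsection{Spheres and balls}
Let $\sigma_a$ be the uniform probability measure on the sphere of radius $a$, and $u_w$ the uniform probability measure on $B(0,w)$. Since $d\ge2$, we have $|\widehat\sigma_1(\xi)|<1$ for $\xi\ne0$ and $\widehat\sigma_1(\xi)=O(|\xi|^{-1/2})$. Together with the Taylor expansion at zero this gives $1-\widehat\sigma_1(\xi)\asymp\min\{1,|\xi|^2\}$, hence
\begin{equation}\label{eq:psih}
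	\psi(1/w)\asymp h(w),
\end{equation}
and also, for some $\delta_d\in(0,1/(2d)]$,
\begin{equation}\label{eq:bessel}
	|\widehat\sigma_1(\xi)|\le(1+|\xi|^2)^{-\delta_d}.
\end{equation}

We use the following elementary facts, in which $\zeta$ is a finite measure.
\begin{enumerate}
\item[(B1)] If $\zeta$ is carried by $\{|y|\le Mw\}$, then $\zeta*u_w\le(1+M)^d\zeta(\RR^d)\,u_{(1+M)w}$. Also $u_w\le M^du_{Mw}$ for $M\ge1$.
\item[(B2)] $\zeta*u_w\ge2^{-d}\zeta(B(0,w/2))\,u_{w/2}$.
\item[(B3)] $\sigma_a*u_w(x)\lesssim w^{-1}(a+w)^{1-d}\ind{||x|-a|<w}$, and the reverse inequality holds if $||x|-a|\le w/2$.
\item[(B4)] $u_w^{*n}\ge4^{-dn}u_{nw/2}$.
\item[(B5)] If $\zeta$ is symmetric and $r\le R$, then $\zeta*\zeta(B(0,r))\gtrsim(r/R)^d\,\zeta(B(0,R))^2$.
\end{enumerate}
For (B4) at a point $z$, keep the $j$th partial sum within $w/4$ of $jz/n$. For (B5), cover $B(0,R)$ by disjoint cubes of diameter $r/2$ and use the Cauchy--Schwarz inequality.

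The first coordinate under $\sigma_b$ has the density
\[
	g_b(v)=c_d\,b^{-1}\big(1-v^2/b^2\big)^{(d-3)/2}\ind{|v|<b},\qquad c_d=\omega_{d-1}/\omega_d.
\]
By the law of cosines (compare \cite{Ki}), the density $k(a,b,r)$ of $\sigma_a*\sigma_b$ at $|x|=r$ vanishes unless $|a-b|<r<a+b$, and then
\begin{align}
	k(a,b,r)&=\frac{c_d}{\omega_d}\,
	\frac{\big[\tfrac14(a+b+r)(b+r-a)(a+r-b)(a+b-r)\big]^{(d-3)/2}}{(abr)^{d-2}}\label{eq:k1}\\
	&=\frac{g_b(a-r)}{\omega_d\,(ar)^{(d-1)/2}}\Big(1-\frac{b^2-(a-r)^2}{4ar}\Big)^{(d-3)/2}.\label{eq:k2}
\end{align}
In particular $k$ is symmetric in its three arguments. For $d\ge3$ it follows that
\begin{equation}\label{eq:k3}
	k(a,b,r)\le\frac{g_b(a-r)}{\omega_d(ar)^{(d-1)/2}},\qquad k(a,b,r)\lesssim\frac{1}{(ab)^{(d-1)/2}\,r}.
\end{equation}
For $d\ge3$ we also have $\int|x-y|^{-1}\sigma_s(\mathrm dy)\lesssim1/\max\{s,|x|\}$, so that
\begin{equation}\label{eq:k4}
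	\sigma_a*\sigma_b*\sigma_s(x)\lesssim\frac{1}{(ab)^{(d-1)/2}\max\{s,|x|\}}.
\end{equation}

\section{Random flights}
In this section the lengths of the jumps are fixed. The first two lemmas say that a sphere may be exchanged for a ball in the presence of larger spheres.

\begin{lemma}\label{lem:below}
If $0<b\le a$, then $\sigma_a*\sigma_b\gtrsim\sigma_a*u_{b/4}$.
\end{lemma}
\begin{proof}
If $|r-a|\le b/4$, then \eqref{eq:k2} gives $k(a,b,r)\asymp a^{1-d}b^{-1}$. Now use (B3).
\end{proof}

\begin{lemma}\label{lem:above}
Let $a_1\ge\dots\ge a_{m+1}=b>0$ and $S=\sigma_{a_1}*\dots*\sigma_{a_{m+1}}$. Then $S\lesssim S*u_{Cb}$.
\end{lemma}
\begin{proof}
By scaling we may take $b=1$. Let first $d\ge3$. If $a_1\ge2$, then \eqref{eq:k3}, (B3) and (B2) give
\[
	\sigma_{a_1}*\sigma_1\lesssim\sigma_{a_1}*u_2\lesssim\sigma_{a_1}*\sigma_1*u_4,
\]
and we convolve with $\sigma_{a_2}$. If $a_1<2$, then $S$ is carried by $B(0,6)$ and is bounded by \eqref{eq:k4}. Thus $S\lesssim u_6\lesssim S*u_{12}$.

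Let now $d=2$. Put $\varphi(s)=\max\{1,|s|^{-1/2}\}$, and let $\tilde k(a,\ell,r)$ be the value of $\sigma_a*\sigma_\ell*u_{22}$ at $|x|=r$. Write $\Lambda_1=\ell+r-a$, $\Lambda_2=a+r-\ell$, $\Lambda_3=a+\ell-r$. We claim that if $a\ge1$, $|\ell'-\ell|\le1$ and $|r'-r|\le1$, then
\begin{equation}\label{eq:plane}
	k(a,\ell,r)\lesssim\tilde k(a,\ell',r')\,\varphi(\ell)\varphi(r)\sum_{i=1}^3\varphi(\Lambda_i).
\end{equation}
We may assume that all $\Lambda_i$ are positive. By \eqref{eq:k1},
\[
	k(a,\ell,r)\lesssim D\prod_{i=1}^3\varphi(\Lambda_i),\qquad
	D=\Big[(a+\ell+r)\prod_{i=1}^3(1+\Lambda_i)\Big]^{-1/2}.
\]
Since $\Lambda_2+\Lambda_3=2a\ge2$, one of $\varphi(\Lambda_2),\varphi(\Lambda_3)$ equals $1$. As $\Lambda_1+\Lambda_2=2r$ and $\Lambda_1+\Lambda_3=2\ell$, it follows that $\prod_i\varphi(\Lambda_i)\le\varphi(\ell)\varphi(r)\sum_i\varphi(\Lambda_i)$. Next, for $s,s'\in[3,4]$, passing to $(a+s,\ell+s',r+3)$ increases each $\Lambda_i$ by an amount in $[2,5]$. Hence $D\asymp k(a+s,\ell+s',r+3)$. By (B3),
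\[
	\int_3^4\sigma_{a+s}\dd s\lesssim\sigma_a*u_8,\qquad\int_3^4\sigma_{\ell+s'}\dd s'\lesssim\sigma_{\ell'}*u_{10}.
\]
Averaging over $s,s'$ we get $D\lesssim\sigma_a*\sigma_{\ell'}*u_{18}(r+3)\lesssim\tilde k(a,\ell',r')$, which proves \eqref{eq:plane}.

With $\ell_1=a_1$ and $\ell_5=r=|x|$ we have
\begin{equation}\label{eq:chain}
	S(x)=(2\pi)^3\int\prod_{j=2}^5k(a_j,\ell_{j-1},\ell_j)\;\ell_2\ell_3\ell_4\dd\ell_2\dd\ell_3\dd\ell_4.
\end{equation}
The same integral with $\tilde k$ in place of $k$ equals $S*u_{22}^{*4}(x)\lesssim S*u_{88}(x)$. It is therefore enough to compare the two integrals on each unit cube $I_2\times I_3\times I_4$ with integer vertices. Apply \eqref{eq:plane} to each factor. We have $\varphi(\ell_1)=1$, and $\ell\varphi(\ell)^2=\max\{\ell,1\}\lesssim\int_{I_j}\ell'\dd\ell'$ for $\ell\in I_j$. Moreover, the integrand vanishes unless $|\ell_4-a_5|<r$. So it remains to check that
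\[
	\varphi(r)\int_{I_2\times I_3\times I_4}\ind{|\ell_4-a_5|<r}\prod_{j=2}^5\varphi(\pm a_j\pm\ell_{j-1}\pm\ell_j)\dd\ell_2\dd\ell_3\dd\ell_4\lesssim1
\]
for every choice of signs. The $L^{3/2}$ norm of $\varphi$ on intervals of length $2$ is bounded. Thus, by Young's inequality, the integral of the factors $j=2,3,4$ over $\ell_2,\ell_3$ is bounded. The last factor is integrated over an interval of length at most $\min\{1,2r\}$, which gives $O(1/\varphi(r))$.
\end{proof}

By a \emph{flight} we mean a vector $Z=Z_0+\sum_ia_i\Theta_i$, where $Z_0$ is isotropic Gaussian, possibly zero, the $\Theta_i$ have law $\sigma_1$, all these vectors are independent, and $\EE|Z|^2=\EE|Z_0|^2+\sum_ia_i^2<\infty$.

\begin{lemma}\label{lem:smooth}
There is $A_0=A_0(d)\ge1$ with the following property. If $Z$ is a flight with all $a_i\le b$ and $\EE|Z|^2\ge A_0b^2$, then $Z$ has a density $f$ with $\|f\|_\infty\lesssim b^{-d}$ and $\|\nabla f\|_\infty\lesssim b^{-d-1}$.
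\end{lemma}
\begin{proof}
By concavity, $\log(1+a_i^2|\xi|^2)\ge(a_i/b)^2\log(1+b^2|\xi|^2)$. Hence, by \eqref{eq:bessel} and $\delta_d\le1/(2d)$,
\[
	\big|\EE e^{i\langle\xi,Z\rangle}\big|\le(1+b^2|\xi|^2)^{-\delta_d\EE|Z|^2/b^2}.
\]
Take $A_0=d/\delta_d$ and invert the Fourier transform.
\end{proof}

\section{Two-sided estimates of the densities}
For $t,w>0$ and $n\in\{1,2,4,8,\dots\}$ define
\begin{equation}\label{eq:theta}
	\kappa_n=
	\begin{cases}
		1&\text{if } tK(w/n)\ge n,\\[2pt]
		\dfrac{t}{4n}\,\nu\Big(\dfrac w{2n}<|y|\le\dfrac wn\Big)&\text{otherwise,}
	\end{cases}
	\qquad\qquad\theta_t(w)=\max_n\Big(\frac{\kappa_n}{e}\Big)^n.
\end{equation}
One may think of $(\kappa_n/e)^n$ as the chance of covering the distance $w$ in $n$ steps of length $w/n$. Since $\nu(s/2<|y|\le s)\le4K(s)$, we have $\kappa_n<1$ in the second case. As $\mathbf X$ is not compound Poisson, some $\kappa_n$ is positive. Finally, $K(w/n)\le n^2K(w)$ gives $\kappa_n\le ntK(w)$. Therefore
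\begin{equation}\label{eq:thetaK}
	0<\theta_t(w)\le\min\{1/e,\ tK(w)\}.
\end{equation}

\begin{theorem}\label{thm:main}
For each $d\ge2$ there is $C=C(d)\ge1$ such that the following holds. Let $\mathbf X$ be an isotropic L\'evy process in $\RR^d$ which is not compound Poisson, and let $\Phi_\lambda$ be given by \eqref{eq:Phi} and \eqref{eq:theta}, with $m=2$ for $d\ge3$ and $m=4$ for $d=2$. Then for every $t>0$ the law of $X_t$ has a density, and
\[
	C^{-1}\Phi_{1/C}(t,x)\le p(t,x)\le C\,\Phi_C(t,x)\qquad\text{for almost all }x\in\RR^d.
\]
\end{theorem}

The proof occupies the next two subsections. Replacing $(\eta,\nu)$ by $(t\eta,t\nu)$ we may assume that $t=1$. We write $X=X_1$, $\theta=\theta_1$ and $\chi=(1+K)^{-d}$, and we omit the argument $w$ when it is clear. Let $\mathcal G=\{s2^j:j\in\ZZ\}$ with $s\in[1,2)$. We shall prove that
\begin{equation}\label{eq:goal}
	\sum_{w\in\mathcal G}\sum_{k=0}^me^{-L}\chi\,\theta^{m+1-k}\,\nu_w^{*k}*u_{cw}
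	\ \lesssim\ \PP(X\in\cdot\,)\ \lesssim\
	\sum_{w\in\mathcal G}\sum_{k=0}^me^{-L}\chi\,\theta^{m+1-k}\,\nu_w^{*k}*u_{Cw}.
\end{equation}
The theorem follows by integrating against $\mathrm ds/s$.

By the L\'evy--It\^o decomposition, $X=Z_0+\sum_ia_i\Theta_i$. Here the lengths $a_i$ form a Poisson process with intensity $\mu$, and given the lengths, $X$ is a flight with $\EE|Z_0|^2=2d\eta$. Set
\[
	N_w=\#\{i:a_i>w\},\qquad Y_w=Z_0+\sum_{a_i\le w}a_i\Theta_i,\qquad Q_w=2d\eta+\sum_{a_i\le w}a_i^2.
\]
Then $\EE|Y_w|^2=\EE Q_w=w^2K(w)$. The pair $(Y_w,Q_w)$ is independent of the jumps longer than $w$, and
\begin{equation}\label{eq:big}
	\PP(X-Y_w\in\cdot\,,\ N_w=k)=e^{-L(w)}\nu_w^{*k}/k!.
\end{equation}

\subsection{The upper bound}
\begin{lemma}\label{lem:ld}
There is $M=M(d)$ such that $\PP(|Y_w|>Mw)+\PP(Q_w>Mw^2)\lesssim\theta(w)^{2m+2}$. Moreover, $\PP(Q_w\le Aw^2)\le e^{A-K(w)/2}$ for every $A>0$.
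\end{lemma}
\begin{proof}
The second claim follows from $\EE e^{-Q_w/w^2}\le e^{-K(w)/2}$. For the first one let $I=-\log\theta(w)$. We may assume that $I>1$. Let $n_0$ be the power of two with $n_0<I\le2n_0$. For $n\le n_0$ we must have $\kappa_n<1$, since $e^{-n}>\theta$. Therefore
\[
	K(w/n)<n,\qquad\nu\big(w/(2n)<|y|\le w/n\big)\le4n\,e^{1-I/n}.
\]
With $z=I/(2w)$, summing over $n=1,2,4,\dots$ with $n<n_0$ we get
\[
	\int_{w/n_0<|y|\le w}e^{z|y|}\nu(\mathrm dy)\le\sum_{n<n_0}4n\,e^{1-I/(2n)}\le4en_0\le11I.
\]
For $|y|\le w/n_0$ we have $z|y|\le1$. On $[0,1]$ we use $\cosh v-1\le v^2$ and $e^v-1\le2v$. Together with $K(w/n_0)<n_0$ they show that, for each coordinate $Y_w^j$,
\[
	\log\EE e^{zY_w^j}\le11I+z^2w^2/n_0\le12I,\qquad
	\log\EE e^{zQ_w/w}\le11I+2zw/n_0\le12I.
\]
By Markov's inequality both probabilities are $O\big(\exp(12I-MI/(2\sqrt d))\big)$. Take $M=2\sqrt d\,(2m+14)$.
\end{proof}

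If $K\ge1$, then $\theta=1/e$. If $K<1$, then $\chi\asymp1$ and $\nu(w/2<|y|\le w)=4\kappa_1\le4e\theta$. Hence, for $1\le j\le m+1$,
\begin{equation}\label{eq:cut}
	\min\{\theta^j,e^{-K/2}\}\lesssim\theta^j\chi,\qquad
	\nu(w/2<|y|\le w)^j\,e^{-K/2}\lesssim\theta^j\chi.
\end{equation}

\begin{proof}[Proof of the upper bound in \eqref{eq:goal}]
Put $A=4\max\{M,A_0\}$, $A_1=2A_0+1$ and $B=\max\{64A_1,16M,4m\}$. Call $w$ \emph{admissible} if
\[
	N_w\le m,\qquad Q_w\le Aw^2,\qquad|Y_w|\le Bw.
\]
Almost surely all large $w$ are admissible. All small $w$ are not, because $\mathbf X$ is not compound Poisson. So there is an admissible $w\in\mathcal G$ such that $w/2$ is not admissible. For this $w$ at least one of the following holds:
\[
	\text{(i) } N_{w/2}>m;\qquad\text{(ii) } Q_w>Aw^2/4;\qquad\text{(iii) } |Y_w|>Bw/4.
\]
Indeed, if $N_{w/2}\le m$ and $|Y_{w/2}|>Bw/2$, then $|Y_w|>Bw/2-mw\ge Bw/4$. We fix $w$ and bound the law of $X$ on each of the three events, intersected with the event that $w$ is admissible.

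\emph{Case} (i). Let $\zeta$ be the restriction of $\nu$ to $\{w/2<|y|\le w\}$. If $N_w=k$, then at least $j=m+1-k$ jumps fall in this shell. By \eqref{eq:big} and the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the law of $X$ on this event is at most
\[
	e^{-L}\,\nu_w^{*k}*\zeta^{*j}*\PP\big(Y_w\in\cdot\,,\ Q_w\le Aw^2,\ |Y_w|\le(B+j)w\big).
\]
The measure $\nu_w^{*k}*\zeta^{*j}$ is a mixture of convolutions of $m+1$ spheres, the smallest of which has radius in $(w/2,w]$. By Lemma \ref{lem:above} we may convolve it with $u_{Cw}$ at the cost of a constant. Then (B1), Lemma \ref{lem:ld} and \eqref{eq:cut} give the bound
\[
	Ce^{-L}\zeta(\RR^d)^j\,e^{-K/2}\,\nu_w^{*k}*u_{Cw}\lesssim e^{-L}\chi\,\theta^{m+1-k}\,\nu_w^{*k}*u_{Cw}.
\]

In the other two cases, by \eqref{eq:big} and \eqref{eq:cut}, it suffices to show that the law of $Y_w$, restricted to the event in question and to $\{Q_w\le Aw^2\}$, has density at most
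\begin{equation}\label{eq:dens}
	Cw^{-d}\min\{\theta^{m+1},e^{-K/2}\}.
\end{equation}
Indeed, admissibility confines $Y_w$ to the ball of radius $Bw$, and $\theta^{m+1}\le\theta^{m+1-k}$.

\emph{Case} (ii). Given the lengths, the density of $Y_w$ is $O(w^{-d})$ by Lemma \ref{lem:smooth}. So \eqref{eq:dens} follows from Lemma \ref{lem:ld}.

\emph{Case} (iii). Condition on lengths with $Q_w\le Aw^2$, and write $\PP'$ for the conditional probability. Let $b$ be the largest of the numbers $w,w/2,w/4,\dots$ such that $Q_b\ge A_1b^2$. If $Q_s<A_1s^2$, then fewer than $4A_1$ lengths lie in $(s/2,s]$. Hence the lengths in $(b,w]$ add up to at most $8A_1w\le Bw/8$. If there is no such $b$, then $\eta=0$ and $|Y_w|\le Bw/8$, so (iii) cannot occur.

We may thus assume that $b$ exists. Then $|Y_w-Y_b|\le Bw/8$. Also $Q_b\lesssim b^2$, because $Q_b\le Q_{2b}<4A_1b^2$ when $b<w$. Since $Q_b\ge(2A_0+1)b^2$, we can write $Y_b=Z'+Z''$ with independent flights $Z',Z''$ whose second moments are at least $A_0b^2$. By Lemma \ref{lem:smooth} their densities are $O(b^{-d})$. Therefore the density of $Y_b$ on $\{|z|>Bw/8\}$ is at most
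\[
	Cb^{-d}\big(\PP'(|Z'|>Bw/16)+\PP'(|Z''|>Bw/16)\big).
\]
By Khintchine's inequality for the moment of order $2d$, each of the two probabilities is $O((b/w)^{2d})$. By symmetry, each is also at most $2\PP'(|Y_w|>Mw)$. Taking the geometric mean of these bounds, we find that the conditional density of $Y_w$ on $\{|y|>Bw/4\}$ is at most
\[
	Cw^{-d}\,\PP'(|Y_w|>Mw)^{1/2}.
\]
Its expectation over $\{Q_w\le Aw^2\}$ is bounded by \eqref{eq:dens}, by Jensen's inequality and Lemma \ref{lem:ld}.

Summing over the three cases, over $k\le m$ and over $w\in\mathcal G$ completes the proof.
\end{proof}

\subsection{The lower bound}
Any isotropic characteristics $(\eta_*,\nu_*)$ with $\nu_*$ carried by $\{|y|\le w\}$ define a pair $(Y_*,Q_*)$, in the same way as $(Y_w,Q_w)$ was defined. Adding characteristics corresponds to adding independent pairs. We first construct a single step.

\begin{lemma}\label{lem:block}
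Let $n$ be a power of two and $\rho=w/n$. There are isotropic characteristics with $n\eta_*\le\eta$ and $n\nu_*\le\ind{|y|\le\rho}\nu$ such that
\[
	\PP\big(Y_*\in\cdot\,,\ c\rho^2\le Q_*\le C\rho^2\big)\ge c\,\kappa_n^3\,u_{c\rho}.
\]
\end{lemma}
\begin{proof}
Let $\zeta$ be an isotropic probability measure on $\{s/2<|y|\le s\}$. Splitting at a median of $|y|$, write $\zeta=(\zeta_-+\zeta_+)/2$ with isotropic probability measures $\zeta_\pm$, such that the radii under $\zeta_-$ do not exceed those under $\zeta_+$. By Lemma \ref{lem:below}, (B2) and (B5),
\[
	\zeta^{*3}\gtrsim\zeta_+*\zeta_+*\zeta_-\gtrsim\zeta_+*\zeta_+*u_{s/8}\gtrsim u_{s/16}.
\]
Hence, if $\eta_*=0$ and $\nu_*=v\zeta$ with $v\le4$, the event that there are exactly three jumps gives
\begin{equation}\label{eq:three}
	\PP\big(Y_*\in\cdot\,,\ s^2/2\le Q_*\le3s^2\big)\gtrsim v^3u_{s/16}.
\end{equation}
If $\kappa_n<1$, take $\nu_*=n^{-1}\ind{\rho/2<|y|\le\rho}\nu$. Its mass is $4\kappa_n$, so \eqref{eq:three} applies.

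Let now $\kappa_n=1$, so that $K(\rho)\ge n$. Divide $\eta$ and $\ind{|y|\le\rho}\nu$ by $K(\rho)$. This gives characteristics $(\eta',\nu')$ with second moment $\rho^2$. Fix a negative power of two $\varepsilon_0\le1/8$ with $A_0\varepsilon_0^2\le1/8$. If $\nu'(|y|>\varepsilon_0\rho)\ge1/2$, then one of boundedly many dyadic shells in $\{\varepsilon_0\rho<|y|\le\rho\}$ has $\nu'$-mass at least $c$, and we use \eqref{eq:three} again.

Otherwise take $\eta_*=\eta'$ and $\nu_*=\ind{|y|\le\varepsilon_0\rho}\nu'$. The second moment is then in $[\rho^2/2,\rho^2]$. Write $(Y_*,Q_*)$ as the sum of two independent copies of a pair $(Y,Q)$. We have $\EE Q\in[\rho^2/4,\rho^2/2]$ and $\operatorname{Var}Q\le\varepsilon_0^2\rho^4/2$, so the event $E=\{\rho^2/8\le Q\le\rho^2\}$ has probability at least $1/2$. By Lemma \ref{lem:smooth}, the measure $\PP(Y\in\cdot\,,E)$ has an even density $f$ with $\|\nabla f\|_\infty\lesssim\rho^{-d-1}$. It gives mass at least $3/8$ to $B(0,2\rho)$, whence $f*f(0)=\int f^2\gtrsim\rho^{-d}$. By the gradient bound, $f*f\gtrsim u_{c\rho}$.
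\end{proof}

To add up the contributions of different scales we use the weights
\[
	\gamma_w=\min\{Q_w/w^2,\ w^2/Q_w\},\qquad\Gamma_w=\EE[\gamma_w;\ Y_w\in\cdot\,].
\]

\begin{lemma}\label{lem:lower}
We have $\Gamma_w\gtrsim\theta^3\chi\,u_{cw}$, and $\sigma_a*\Gamma_w\gtrsim\theta\chi\,\sigma_a*u_{cw}$ for all $a\ge w$.
\end{lemma}
\begin{proof}
Let $n$ attain the maximum in \eqref{eq:theta}. Put $\kappa=\kappa_n$, $\rho=w/n$ and $n'=\lceil\varepsilon n\rceil$, where $\varepsilon=\varepsilon(d)\in(0,1/6]$ is chosen below. Write $(Y_w,Q_w)=(Y',Q')+(Y'',Q'')$ with independent summands, the first being the sum of $n'$ independent copies of the pair from Lemma \ref{lem:block}. Since $\varepsilon w\le n'\rho\le w$, (B4) and (B1) give
\[
	\PP\big(Y'\in\cdot\,,\ c\varepsilon w^2/n\le Q'\le Cw^2\big)\ge\varepsilon^d(c_1\kappa^3)^{n'}u_{c\varepsilon w},
\]
where $c_1\in(0,1)$, $c$ and $C$ do not depend on $\varepsilon$. We now fix $\varepsilon$ so that $c_1^\varepsilon\ge e^{-1/2}$.

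Let $R=w(1+K)^{1/2}$. The pair $(Y'',Q'')$ is the sum of two independent copies of a pair $(Y,Q)$ with $\EE|Y|^2=\EE Q\le R^2/2$. The symmetric measure $\PP(Y\in\cdot\,,\ Q\le4R^2)$ gives mass at least $3/4$ to $B(0,2R)$. So, by (B5),
\begin{equation}\label{eq:rest}
	\PP\big(|Y''|<r,\ Q''\le8R^2\big)\gtrsim(r/R)^d,\qquad0<r\le w.
\end{equation}
On the intersection of the above events for $Q'$ and $Q''$ we have $\gamma_w\gtrsim n^{-1}(1+K)^{-1}$. Using (B2) and $1+d/2\le d$ we obtain
\[
	\Gamma_w\gtrsim n^{-1}c_1^{n'}\kappa^{3n'}\chi\,u_{cw}\gtrsim e^{-n}\kappa^{3n'}\chi\,u_{cw}.
\]
As $\theta=e^{-n}\kappa^n$ and $n'\le n$, the first claim follows. The second one follows as well if $\kappa=1$, or if $n\ge8$, for then $3n'\le n$.

It remains to treat $n\le4$ and $\kappa<1$. Let now $(Y',Q')$ correspond to the L\'evy measure $n^{-1}\ind{\rho/2<|y|\le\rho}\nu$. The event $E$ that it has exactly one jump has probability at least $c\kappa\ge c\theta$, and $Q'\asymp w^2$ on $E$. By Lemma \ref{lem:below}, $\sigma_a*\PP(Y'\in\cdot\,,E)\gtrsim\theta\,\sigma_a*u_{\rho/8}$. We conclude by \eqref{eq:rest} and (B2) as before.
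\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:goal}]
For each $k$, the set $\{w:N_w=k\}$ is an interval on which $Q_w$ is constant. Hence $\sum_{w\in\mathcal G}\gamma_w\ind{N_w\le m}\lesssim1$ almost surely. By \eqref{eq:big},
\[
	\PP(X\in\cdot\,)\gtrsim\sum_{w\in\mathcal G}\sum_{k=0}^m\EE[\gamma_w;\ N_w=k,\ X\in\cdot\,]
	=\sum_{w\in\mathcal G}\sum_{k=0}^m\frac{e^{-L}}{k!}\,\nu_w^{*k}*\Gamma_w.
\]
Apply the first part of Lemma \ref{lem:lower} for $k=0$ and the second part for $k\ge1$. Since $\theta^3\ge\theta^{m+1}$ and $\theta\ge\theta^{m+1-k}$, this proves the lower bound, and with it Theorem \ref{thm:main}.
\end{proof}

\subsection{Weak scaling}
Under the scaling conditions of \cite{BGR} the two bounds merge into one.

\begin{corollary}\label{cor:scaling}
Suppose that there are $0<\alpha\le\beta<2$ and $C_0\ge1$ such that $C_0^{-1}\lambda^\alpha\le\psi(\lambda s)/\psi(s)\le C_0\lambda^\beta$ for all $\lambda\ge1$ and $s>0$. Define $w_t$ by $th(w_t)=1$. Then for all $t>0$,
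\[
	p(t,x)\asymp\int_{w_t}^\infty th(w)\,\big(th(w)\delta_0+t\nu_w\big)^{*m}\big(B(x,w)\big)\frac{\mathrm dw}{w^{d+1}},
\]
with constants depending only on $d,\alpha,\beta,C_0$.
\end{corollary}
\begin{proof}
In this proof constants may depend on $\alpha,\beta,C_0$. Again let $t=1$, and put
\[
	F_\lambda(w)=h(w)\big(h(w)\delta_0+\nu_w\big)^{*m}*u_{\lambda w},\qquad
	H(w)=\theta(w)\big(\theta(w)\delta_0+\nu_w\big)^{*m}*u_{w/C},
\]
with $C$ from Theorem \ref{thm:main}. By \eqref{eq:psih} and the inequality $h(\lambda w)\le\lambda^{-2}K(w)+L(w)$, used with a large $\lambda$, we have $L\asymp h$.

If $w<w_1\le s\le2w_1$, then (B1) gives $F_C(w)\lesssim h(w)^{m+1}(w_1/w)^dF_{C+m}(s)$. Moreover, $h(w)\le(w_1/w)^2$ and $L(w)\gtrsim(w_1/w)^\alpha$. So the factor $e^{-L}$ makes the scales $w<w_1$ harmless, and Theorem \ref{thm:main} with \eqref{eq:thetaK} yields
\[
	\int_{w_1}^\infty H(w)\frac{\mathrm dw}w\lesssim p(1,\cdot)\lesssim\int_{w_1}^\infty F_\lambda(w)\frac{\mathrm dw}w,
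	\qquad\lambda=C+m.
\]
Since $H\lesssim F_1\lesssim F_\lambda$, it suffices to bound the right integral by the left one.

Choose $\Lambda_1$ such that $L(v)-L(\Lambda_1v/2)\gtrsim h(v)$ for all $v$. Then $\int_v^{\Lambda_1v}\nu(s/2<|y|\le s)\dd s/s\gtrsim h(v)$. For $v\ge w_1$ the integrand is at most $4h(v)\le4$, so it is also at most $4e\theta(s)$. Hence the set $E_v=\{s\in[v,\Lambda_1v]:\theta(s)\ge c\,h(v)\}$ has logarithmic measure at least $c$.

Let $\Lambda=C\Lambda_1(\lambda+m)$ and $w\ge w_1$. Given at most $m$ vectors, one of the intervals $(\Lambda^{j-1}w,\Lambda^jw]$, $1\le j\le m+1$, contains none of their lengths. Let $s_j\in E_{\Lambda^jw/\Lambda_1}$. The vectors above that interval are longer than $s_j$. The vectors below it, together with the ball of radius $\lambda w$, fit in the ball of radius $s_j/C$. Since $L(w)\le h(w)\lesssim\theta(s_j)$, (B1) gives $F_\lambda(w)\lesssim\sum_{j=1}^{m+1}H(s_j)$. Averaging over the $s_j$ we get $F_\lambda(w)\lesssim\int_w^{\Lambda^{m+1}w}H(s)\dd s/s$, and we integrate against $\mathrm dw/w$.
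\end{proof}

\section{Asymptotic behavior of the densities}
From now on $d\ge3$. The density of the first coordinate of $X_t$ is
\[
	q(t,v)=\EE\,g_{|X_t|}(v),
\]
which is even and non-increasing in $|v|$. For $r>0$ let
\[
	J(t,r)=\frac{t}{\omega_dr^{d-1}}\int_{[r/2,\,3r/2]}q(t,r-a)\,\mu(\mathrm da).
\]

\subsection{Transition density}
The next estimate, like Theorem \ref{thm:main}, needs no assumption on the process.

\begin{proposition}\label{prop:one}
For all $t>0$ and $\delta\in(0,1/2]$, with $r=|x|$,
\[
	|p(t,x)-J(t,r)|\lesssim\delta\,J(t,r)+\delta^{-3}\,t^2h(r)^2r^{-d}.
\]
\end{proposition}
\begin{proof}
Fix $r_0>0$ and consider $r\in[r_0,2r_0]$. Let $\rho=r_0/(C+2)$, with $C$ from Theorem \ref{thm:main}, and let $N$ be the number of jumps longer than $\rho$ up to time $t$. We use the identity $1=\ind{N=0}+N-(N-1)_+$.

Apply Theorem \ref{thm:main} to the process with the jumps longer than $\rho$ removed. For $w<\rho$ the ball $B(x,Cw)$ does not meet $\{|y|\le2\rho\}$, and for $w\ge\rho$ only the point mass at $0$ is left. So, by \eqref{eq:thetaK}, the density of $\PP(X_t\in\cdot\,,N=0)$ at $x$ is at most
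\[
	C\int_{r/C}^\infty\big(th(w)\big)^2\frac{\mathrm dw}{w^{d+1}}\lesssim t^2h(r)^2r^{-d}.
\]
Next, $(N-1)_+\le N(N-1)$. By the Mecke formula and \eqref{eq:k4},
\[
	\EE[N(N-1);X_t\in\cdot\,]=t^2\nu_\rho*\nu_\rho*p(t,\cdot),
\]
and this is $O(t^2h(r)^2r^{-d})$ at $x$. Finally $\EE[N;X_t\in\cdot\,]=t\nu_\rho*p(t,\cdot)$. Thus
\begin{equation}\label{eq:onejump}
	p(t,x)=t\int_{(\rho,\infty)}\EE\,k(a,|X_t|,r)\,\mu(\mathrm da)+O\big(t^2h(r)^2r^{-d}\big).
\end{equation}

Since $g_b\lesssim1/b$ and $\PP(|X_t|>\delta r)\le\delta^{-2}th(r)$, for all $v$ we have
\[
	\EE\big[g_{|X_t|}(v);\ |X_t|>\delta r\big]\lesssim\delta^{-3}th(r)/r.
\]
By \eqref{eq:k3} and $tL(\rho)\lesssim th(r)$, the event $\{|X_t|>\delta r\}$ therefore contributes $O(\delta^{-3}t^2h(r)^2r^{-d})$ both to \eqref{eq:onejump} and to $J(t,r)$. If $b\le\delta r$, then $k(a,b,r)$ and $g_b(a-r)$ vanish unless $|a-r|<\delta r$, and by \eqref{eq:k2},
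\[
	k(a,b,r)=\big(1+O(\delta)\big)\frac{g_b(a-r)}{\omega_dr^{d-1}}.\qedhere
\]
\end{proof}

We shall use the tail asymptotics of \cite[Theorems 2 and 3]{CGT}, which do not require unimodality. They state that if $\psi\in\ROrg$ (respectively $\psi\in\RInf$) with $\alpha\in(0,2)$, then there is $\mathcal C_{d,\alpha}>0$ such that
\begin{equation}\label{eq:tail}
	\frac{\PP(|X_t|\ge r)}{t\psi(1/r)}\longrightarrow\mathcal C_{d,\alpha}
\end{equation}
as $t\psi(1/r)\to0$ and $r\to\infty$ (respectively $r\to0$).

\begin{theorem}\label{thm:asymp}
Let $d\ge3$ and $\alpha\in(0,2)$. If $\psi\in\ROrg$, then
\[
	\lim_{\substack{|x|\to\infty\\ t\psi(1/|x|)\to0}}\frac{p(t,x)}{J(t,|x|)}=1.
\]
If $\psi\in\RInf$, then the same holds with $x\to0$ in place of $|x|\to\infty$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:one} and \eqref{eq:psih}, it is enough to show that $r^dJ(t,r)/(t\psi(1/r))^2\to\infty$. Letting $t\to0$ in \eqref{eq:tail} at continuity points of $L$, and using monotonicity, we get $L(r)\sim\mathcal C_{d,\alpha}\psi(1/r)$. Fix $s\in(0,1/4)$. Eventually, with constants depending only on $d$ and $\alpha$,
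\[
	\mu([r-sr,r+sr])\gtrsim s\,\psi(1/r),\qquad
	q(t,sr)\gtrsim\frac{\PP(2sr\le|X_t|<4sr)}{sr}\gtrsim\frac{t\psi(1/r)}{s^{1+\alpha}r}.
\]
As $q(t,\cdot)$ is non-increasing on $[0,\infty)$, the lower limit of $r^dJ(t,r)/(t\psi(1/r))^2$ is at least a constant times $s^{-\alpha}$. Now let $s\to0$.
\end{proof}

In the range of Theorem \ref{thm:asymp} the mass of $q(t,\cdot)$ concentrates on $|v|=o(r)$. So if $\nu$ has a regularly varying density, then $J(t,|x|)\sim t\nu(x)$, and we recover \eqref{eq:cgt}.

\subsection{Green function}
Let $G(x)=\int_0^\infty p(t,x)\dd t$. For the isotropic stable density $p_\alpha$ and a unit vector $\mathbf e$ we have the Riesz constant
\[
	\tilde{\mathcal A}_{d,\alpha}=\int_0^\infty p_\alpha(t,\mathbf e)\dd t
	=2^{-\alpha}\pi^{-d/2}\frac{\Gamma((d-\alpha)/2)}{\Gamma(\alpha/2)}.
\]

\begin{theorem}\label{thm:green}
Let $d\ge3$ and $\alpha\in(1/2,2]$.
\begin{enumerate}
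\item[(i)] If $\psi\in\RInf$, then $\lim_{x\to0}|x|^d\psi(1/|x|)G(x)=\tilde{\mathcal A}_{d,\alpha}$.
\item[(ii)] If $\psi\in\ROrg$ and $\int_1^\infty\psi(s)^{-2}\dd s<\infty$, then $\lim_{|x|\to\infty}|x|^d\psi(1/|x|)G(x)=\tilde{\mathcal A}_{d,\alpha}$.
\end{enumerate}
Statement \textup{(ii)} is false for every $\alpha\in(0,1/2]$.
\end{theorem}
\begin{proof}
Here constants may depend on the process. Let $r=|x|$ be small in case (i) and large in case (ii). Put $\psi_r(s)=\psi(s/r)/\psi(1/r)$, so that $\psi_r(s)\to s^\alpha$. By \eqref{eq:psih}, $\psi_r(s)\gtrsim s^2$ for $s\le1$. Fix $\beta\in(1/2,\alpha)$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, $\psi_r(s)\gtrsim s^\beta$ for all $s\ge1$ in case (i), and for $1\le s\le r$ in case (ii). In case (ii), $\psi$ is comparable to an increasing function, so the integrability condition gives $\psi(s)\gtrsim s^{1/2}$ for $s\ge1$. Since $\psi(1/r)\lesssim r^{-\beta}$, we get $\psi_r(s)\gtrsim s^{1/2}$ for $s>r$.

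Fix $\tau\in(0,1)$ and let $T=\tau/\psi(1/r)$. By Fourier inversion and dominated convergence,
\[
	r^d\psi(1/r)\int_T^\infty p(t,x)\dd t
	=\frac1{(2\pi)^d}\int_{\RR^d}\cos\langle\xi,\mathbf e\rangle\,\frac{e^{-\tau\psi_r(|\xi|)}}{\psi_r(|\xi|)}\dd\xi
	\longrightarrow\int_\tau^\infty p_\alpha(t,\mathbf e)\dd t.
\]
For small times we use Proposition \ref{prop:one} with $\delta=1/2$ and the bounds
\[
	J(t,r)\lesssim t\,h(r)\,r^{1-d}q(t,0),\qquad q(t,0)=\frac1\pi\int_0^\infty e^{-t\psi(s)}\dd s.
\]
Since $\int_0^Tte^{-t\psi}\dd t\le\min\{T^2,\psi^{-2}\}$, we obtain
\[
	r^d\psi(1/r)\int_0^Tp(t,x)\dd t\lesssim\tau^3+\int_0^\infty\min\{\tau^2,\psi_r(s)^{-2}\}\dd s.
\]
In case (i) the last integral is $O(\tau^{2-1/\beta})$. In case (ii) the range $s>r$ adds at most $r\psi(1/r)^2\int_1^\infty\psi(s)^{-2}\dd s$, which tends to zero because $\alpha>1/2$. Letting $\tau\to0$ proves (i) and (ii). The last assertion is shown in Example \ref{ex:green}.
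\end{proof}

\subsection{Examples}
In the examples $d\ge3$, and constants may depend on the process.

\begin{example}
Let $\eta=0$ and $\nu=\sum_{j\in\ZZ}2^{-j\alpha}\sigma_{2^j}$ with $\alpha\in(0,2)$, as in \cite[Example 2]{Kn}. Let $\Delta(x)=\min_j||x|-2^j|$. There is $\Lambda>0$ such that for $|x|\ge\Lambda t^{1/\alpha}$,
\[
	p(t,x)\asymp\frac{t}{|x|^{d-1+\alpha}}\min\Big\{t^{-1/\alpha},\frac{t}{\Delta(x)^{1+\alpha}}\Big\}.
\]
Indeed, $\psi(s)\asymp s^\alpha$, and the first coordinate is a unimodal L\'evy process. So \eqref{eq:bgr} gives $q(t,v)\asymp\min\{t^{-1/\alpha},t|v|^{-1-\alpha}\}$, and the right-hand side above is comparable to $J(t,|x|)$. Proposition \ref{prop:one} yields the upper bound, and also the lower bound when $\Delta(x)/|x|$ is small. In the remaining case $J\asymp t^2|x|^{-d-2\alpha}$. The matching lower bound comes from Corollary \ref{cor:scaling}, if we keep only $w\le2w_t$ and the term $\sigma_{2^j}*\sigma_{2^j}$ with $|x|\le2^j<2|x|$.
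\end{example}

\begin{example}
Let $\eta=1$ and $\nu=\sum_{j\ge1}j^{-1-\alpha}\sigma_j$ with $\alpha\in(0,2)$. Then $\psi\in\ROrg$. By Theorem \ref{thm:asymp} and the Poisson summation formula, for fixed $t$ and $|x|\to\infty$,
\[
	p(t,x)\sim\frac{t}{\omega_d|x|^{d+\alpha}}\sum_{n\in\ZZ}e^{-t\psi(2\pi|n|)}\cos(2\pi n|x|).
\]
The sum is a non-constant periodic function of $|x|$, so \eqref{eq:cgt} fails for every $t$.
\end{example}

\begin{example}\label{ex:green}
Let $\alpha\in(0,1/2]$ and
\[
	\psi(\xi)=|\xi|^2+|\xi|^\alpha+\sum_{j\ge1}j^{-1/2}2^{-j\alpha}\big(1-\widehat\sigma_{2^j}(\xi)\big).
\]
Then $\psi(s)\sim s^\alpha$ at zero and $\int_1^\infty\psi(s)^{-2}\dd s<\infty$. By Fourier inversion there is $t_0$ such that $q(t,v)\gtrsim t^{-1/\alpha}$ for $t\ge t_0$ and $|v|\le1$. Let $||x|-2^j|\le1$ with $j$ large. Integrating Proposition \ref{prop:one}, with a small fixed $\delta$, over $t_0\le t\le2^{j\alpha}$ gives
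\[
	|x|^{d-\alpha}G(x)\ge c\,j^{-1/2}2^{j(1-2\alpha)}\int_{t_0}^{2^{j\alpha}}t^{1-1/\alpha}\dd t-C.
\]
The right-hand side tends to infinity with $j$, both for $\alpha<1/2$ and for $\alpha=1/2$. Thus $|x|^d\psi(1/|x|)G(x)$ is not even bounded at infinity.
\end{example}

\end{document}
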